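\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Compact Lagrangian Bonnet pairs in ${\mathbb C}^2$, ${\mathbb C}P^2$ and ${\mathbb C}H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We construct compact Lagrangian Bonnet pairs in all three two-dimensional
complex space forms.

Let $M(c)$, $c=0,1,-1$, denote ${\mathbb C}^2$, ${\mathbb C}P^2$,
${\mathbb C}H^2$ with holomorphic sectional curvature $4c$. A Lagrangian
immersion $f:\Sigma\to M(c)$ of a surface induces a metric and a 1-form
$\sigma$, the {\it mean curvature form}, which corresponds to the mean curvature
vector under the complex structure. Two Lagrangian immersions $f,\tilde f$ of
$\Sigma$ are called {\it congruent} if $\tilde f=A\circ f$ for an isometry $A$ of
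$M(c)$. They form a {\it Lagrangian Bonnet pair} if they induce the same metric
and the same form $\sigma$ but are not congruent. We then call $\tilde f$ a
{\it mate} of $f$.

For surfaces in ${\mathbb R}^3$, Lawson and Tribuzy \cite{LT} proved that a
compact oriented surface has at most two isometric immersions with a given
non-constant mean curvature. Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}
showed that two can occur, by constructing a pair of real analytic tori.
Helicoidal pairs in $S^3$ were found by Springborn \cite{S}.

The Lagrangian version was introduced by He and Ma \cite{HM} for
${\mathbb C}P^2$, and by He, Ma and Wang \cite{HMW} for all $M(c)$. Here the role
of constant mean curvature is played by the condition that $\sigma$ be
{\it conformal}, that is, dual to a conformal vector field. They proved that a
compact oriented Lagrangian surface with non-conformal $\sigma$ has at most one
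mate up to congruence. The global Lagrangian Bonnet problem asks whether such a
mate can exist. As far as we know, this was open for every $c$.

The answer is affirmative, so the bound of \cite{HM,HMW} is sharp. The main
Theorem 2 gives three kinds of real analytic Lagrangian Bonnet pairs of tori with
non-conformal $\sigma$.
\begin{itemize}
\item In each $M(c)$ there is a pair such that no isometry carries the image of
one immersion onto the image of the other.
\item In ${\mathbb C}^2$ such a pair can be Hamiltonian-minimal, which means that
$\sigma$ is harmonic, and its metric can be without continuous symmetries.
\item In ${\mathbb C}P^2$ there is a pair of embeddings.
\end{itemize}
In Theorem 1 we also determine all non-flat Hamiltonian-minimal Lagrangian tori in
${\mathbb C}^2$ that have a mate.

The constructions are as follows. By H\'elein and Romon \cite{HR}, a
Hamiltonian-minimal Lagrangian torus in ${\mathbb C}^2$ is given by finitely many
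points of a circle and a quaternion $q_a$ at each point. We show that the metric
determines exactly the products $q_b^*q_a$, $a\ne b$, and the sum $\sum|q_a|^2$.
For three or more points these data determine the torus. For two points they allow
$|q_1|$ and $|q_2|$ to be exchanged. The idea of representing a Bonnet pair by two
spinors of equal length comes from Kamberov, Pedit and Pinkall \cite{KPP}.

For $c=\pm1$ we use flat Lagrangian surfaces generated by solutions of
$$
\gamma''=i\kappa(x)\gamma'-k\gamma .
$$
Flat Lagrangian surfaces of this type are well known; they are obtained by
rotating a Legendre curve, like the Hopf tori of Pinkall \cite{P}. One function
$\kappa$ and two suitable values of the spectral parameter $k$ give two isometric
surfaces with the same $\sigma$ (Lemma 4). We then choose $\kappa$ so that both
surfaces close up (Lemma 5).

Section 2 contains the equations that we need and a criterion for congruence of
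images. The main theorem is proved in Section 3. Explicit examples are given in
Section 4.

Two questions are not settled here. We do not treat surfaces of genus greater than
one. Also, our two embeddings in ${\mathbb C}P^2$ have the same image, and we do
not know whether there is a pair of embeddings with non-congruent images.

\section{Equations of Lagrangian surfaces}

Let $f$ be a Lagrangian immersion with second fundamental form $II$, and let $J$ be
the complex structure of $M(c)$. The {\it cubic form}
$$
C(X,Y,Z)=II(X,Y)\cdot Jf_*Z
$$
is symmetric, and $\sigma$ is its trace. For $c=\pm1$ every isometry $A$ of $M(c)$
is holomorphic or antiholomorphic, so the cubic form of $A\circ f$ is $\pm C$.

We write a torus as ${\mathbb R}^2/\Lambda$, with induced metric
$$
ds^2=g(x,y)(dx^2+dy^2).
$$
The conformal vector fields of the torus are the fields with constant
coefficients. Hence $\sigma$ is conformal if and only if $\sigma/g$ has constant
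coefficients.

Suppose first that $c=0$. We realize the quaternions as the real algebra
$$
{\mathbb H}={\mathbb R}\cdot{\rm SU}(2)=
\left\{\begin{pmatrix}u&-\bar v\\ v&\bar u\end{pmatrix}:\ u,v\in{\mathbb C}\right\}
$$
with the scalar product $(p,q)=\frac12{\rm tr}(pq^*)$. An immersion
$f:{\mathbb R}^2\to{\mathbb C}^2$ is conformal and Lagrangian if and only if the
matrix with columns $f_x,f_y$ is a positive multiple of a unitary matrix.
Equivalently,
$$
[f_x\ f_y]=e^{i\beta/2}\Psi,\qquad \beta\in{\mathbb R},\quad
\Psi\in{\mathbb H}\setminus\{0\}. \eqno{(1)}
$$
Here $\beta$ is the Lagrangian angle, and one has the standard formulas
(see \cite{HR})
$$
g=|\Psi|^2,\qquad \sigma=d\beta,\qquad
f_{xx}+f_{yy}=i(\beta_xf_x+\beta_yf_y). \eqno{(2)}
$$

Suppose now that $c=\pm1$. We give ${\mathbb C}^3$ the Hermitian form
$$
\langle z,z'\rangle=z_1\bar z_1'+z_2\bar z_2'+c\,z_3\bar z_3'.
$$
Then $M(c)$ is the quotient of the hypersurface $\langle z,z\rangle=c$ by the unit
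circle. If a map $\varphi:{\mathbb R}^2\to{\mathbb C}^3$ satisfies
$$
\langle\varphi,\varphi\rangle=c,\quad
\langle\varphi_x,\varphi\rangle=\langle\varphi_y,\varphi\rangle=
\langle\varphi_x,\varphi_y\rangle=0,\quad
\langle\varphi_x,\varphi_x\rangle=\langle\varphi_y,\varphi_y\rangle=g>0, \eqno{(3)}
$$
then $f=[\varphi]$ is a Lagrangian immersion with metric $g(dx^2+dy^2)$ and cubic
form $C_{jkl}={\rm Im}\langle\varphi_{jk},\varphi_l\rangle$.

We use the next lemma to show that two images are not congruent.

\begin{lemma}
Let $f,\tilde f:{\mathbb R}^2\to M(c)$ be doubly periodic real analytic immersions
inducing the same metric $g(dx^2+dy^2)$. Suppose that an isometry $A$ of $M(c)$
carries the image of $f$ onto the image of $\tilde f$. Then
$\tilde f=A\circ f\circ S$, where $S$ is an isometry of the Euclidean plane.
\end{lemma}
{\it Proof of Lemma 1.} Cover ${\mathbb R}^2$ by countably many closed discs $D_j$
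such that $A\circ f$ is an embedding near each of them. The closed sets
$\tilde f^{-1}(A(f(D_j)))$ cover the plane, so by Baire's theorem one of them has
an interior point. Near this point $\tilde f=A\circ f\circ S$, where $S$ is a local
isometry of $g(dx^2+dy^2)$.

A local isometry of a complete simply connected analytic Riemannian manifold
extends to a global analytic isometry \cite[Ch.~VI, \S6]{KN}. The extended map $S$
is a conformal bijection of the plane, hence a similarity, with some ratio $s$.
Taking maxima in the identity $g=s^2\,g\circ S$ gives $s=1$. The equality
$\tilde f=A\circ f\circ S$ holds everywhere by analyticity. \hfill$\square$

\section{Main Theorem}

\subsection{Hamiltonian-minimal tori in ${\mathbb C}^2$}

Let $f:{\mathbb R}^2/\Lambda\to{\mathbb C}^2$ be a conformal Hamiltonian-minimal
Lagrangian immersion. The form $d\beta$ is harmonic, so $\beta$ is an affine
function. It is not constant, since otherwise $f$ would be harmonic by (2), and
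hence constant. We apply a similarity to the coordinates and multiply $f$ by a
complex number of modulus one to achieve
$$
\beta=2x .
$$

For $0<\alpha<\pi/2$ put
$$
n_\alpha=(\cos2\alpha,\sin2\alpha),\qquad
\theta_\alpha=x\cos2\alpha+y\sin2\alpha,
$$
$$
T_\alpha=\left(\frac{e^{i(x+\theta_\alpha)}}{2i\cos\alpha},\
-\frac{e^{i(x-\theta_\alpha)}}{2i\sin\alpha}\right)^{\top}.
$$
The map $T_\alpha$ parametrizes a product of two circles, and
$|T_\alpha|=1/\sin2\alpha$. Since
$$
d(x+\theta_\alpha)=2\cos\alpha\,(\cos\alpha\,dx+\sin\alpha\,dy),
$$
$$
d(x-\theta_\alpha)=-2\sin\alpha\,(-\sin\alpha\,dx+\cos\alpha\,dy),
$$
the Jacobian matrix of $T_\alpha$ is $e^{ix}D(\theta_\alpha)R(\alpha)$, where
$$
D(\theta)=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\qquad
R(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix}.
$$

The following description is due to H\'elein and Romon \cite{HR}. We include a
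proof in our notation.

\begin{lemma}
Up to a translation,
$$
f=\sum_{a=1}^Nq_aT_{\alpha_a}, \eqno{(4)}
$$
where the $\alpha_a\in(0,\pi/2)$ are distinct and
$q_a\in{\mathbb H}\setminus\{0\}$. Conversely, a sum (4) has Jacobian matrix
$e^{ix}\Psi$ with
$$
\Psi=\sum_a q_aD(\theta_{\alpha_a})R(\alpha_a)\in{\mathbb H}.
$$
If $\Psi$ has no zeros, the sum is a conformal Lagrangian immersion with
$\beta=2x$.
\end{lemma}
{\it Proof of Lemma 2.} The converse follows from (1) and the formula for the
Jacobian matrix of $T_\alpha$.

For the first statement, (2) gives $f_{xx}+f_{yy}=2if_x$. Therefore the Fourier
series of $f$ is finite, and its frequencies have the form $(1,0)+n$ with $|n|=1$.
The frequencies of $\Psi$ are then unit vectors different from $(-1,0)$. They occur
in opposite pairs, because $\Psi$ takes values in the real vector space
${\mathbb H}$. So they have the form $\pm n_\alpha$.

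The two terms of $f$ with frequencies $(1,0)\pm n_\alpha$ can be written as
$qT_\alpha$, with a constant complex $2\times2$ matrix $q$. The part of $\Psi$ with
frequencies $\pm n_\alpha$ is $qD(\theta_\alpha)R(\alpha)$. This part takes values
in ${\mathbb H}$, and so $q\in{\mathbb H}$. \hfill$\square$

\begin{lemma}
Let $\alpha_1,\dots,\alpha_N\in(0,\pi/2)$ be distinct, and let
$q_a,\tilde q_a\in{\mathbb H}$, zero values being allowed. The corresponding
functions $\Psi,\tilde\Psi$ satisfy $|\Psi|\equiv|\tilde\Psi|$ if and only if
$$
\sum_a|q_a|^2=\sum_a|\tilde q_a|^2,\qquad
q_b^*q_a=\tilde q_b^*\tilde q_a\quad(a\ne b). \eqno{(5)}
$$
\end{lemma}
{\it Proof of Lemma 3.} Write $\theta_a=\theta_{\alpha_a}$, $n_a=n_{\alpha_a}$,
$\delta_{ab}=\alpha_b-\alpha_a$ and ${\bf j}=R(\pi/2)$. We have
$R(\delta)=\cos\delta+{\bf j}\sin\delta$ and
${\bf j}D(-\theta)=D(\theta){\bf j}$. Hence
$$
D(\theta_b)R(\delta_{ab})D(-\theta_a)=
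\cos\delta_{ab}\,D(\theta_b-\theta_a)+\sin\delta_{ab}\,D(\theta_b+\theta_a){\bf j},
$$
and consequently
$$
\begin{aligned}
|\Psi|^2=\sum_a|q_a|^2
&+2\sum_{a<b}\cos\delta_{ab}\,\bigl(q_b^*q_a,D(\theta_b-\theta_a)\bigr)\\
&+2\sum_{a<b}\sin\delta_{ab}\,\bigl(q_b^*q_a,D(\theta_b+\theta_a){\bf j}\bigr).
\end{aligned} \eqno{(6)}
$$
This shows that (5) is sufficient.

The terms of the last two sums have frequencies $\pm(n_b-n_a)$ and $\pm(n_b+n_a)$.
The $2N$ vectors $\pm n_a$ are distinct, and a non-zero vector of the plane is a sum
of two unit vectors in at most one way, up to order. So all these frequencies are
distinct and non-zero, and $|\Psi|^2$ determines each term of (6) separately.

Since $0<|\delta_{ab}|<\pi/2$, neither $\cos\delta_{ab}$ nor $\sin\delta_{ab}$
vanishes. The matrices $D(\theta)$ and $D(\theta){\bf j}$, $\theta\in{\mathbb R}$,
span ${\mathbb H}$. Thus $|\Psi|^2$ determines every product $q_b^*q_a$ with
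$a\ne b$. \hfill$\square$

\medskip
By (6), $g$ is constant only for $N=1$. Therefore, for $N\ge2$ the torus is not
flat and the form $\sigma=2dx$ is not conformal.

\begin{theorem}
A non-flat Hamiltonian-minimal Lagrangian torus (4) has a mate if and only if
$N=2$ and $|q_1|\ne|q_2|$. In this case the mate is, up to congruence,
$$
\tilde f=\frac{|q_2|}{|q_1|}\,q_1T_{\alpha_1}+\frac{|q_1|}{|q_2|}\,q_2T_{\alpha_2}.
\eqno{(7)}
$$
If $\sin2\alpha_1\ne\sin2\alpha_2$, the images of $f$ and $\tilde f$ are not
congruent. If all entries of the matrix $q_2^*q_1$ are non-zero, the isometry group
of the torus is finite.
\end{theorem}
{\it Proof of Theorem 1.} Let $\hat f$ be a Lagrangian immersion of the same torus
with the same $g$ and $\sigma$. After multiplication by a complex number of modulus
one, its Lagrangian angle is $2x$. By Lemmas 2 and 3 its coefficients $\hat q_a$
satisfy (5), where missing coefficients of either sum are set equal to zero.

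Since $N\ge2$, each non-zero $q_a$ occurs in a non-zero product $q_b^*q_a$, so
$\hat q_a\ne0$. In particular $\hat f$ also has at least two terms, and the same
argument applies in the other direction. Thus the two sums involve the same angles.

Suppose that $|\hat q_1|=|q_1|$. Then $\hat q_1=uq_1$ with $u\in{\rm SU}(2)$, and
the equality $\hat q_1^*\hat q_a=q_1^*q_a$ gives $\hat q_a=uq_a$ for every $a$. So
$\hat f$ is congruent to $f$. For $N\ge3$ this is always the case, because
$$
|q_1|^2=\frac{|q_2^*q_1|\,|q_3^*q_1|}{|q_3^*q_2|}.
$$
For $N=2$, (5) fixes the sum and the product of $|q_1|^2$ and $|q_2|^2$. The only
other possibility is therefore $|\hat q_1|=|q_2|\ne|q_1|$, and then the same
argument shows that $\hat f$ is congruent to (7).

Conversely, let $N=2$ and $|q_1|\ne|q_2|$. The map (7) has the same frequencies as
$f$, so it is $\Lambda$-periodic. Its coefficients satisfy (5), so it is a
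Lagrangian immersion with the same $g$ and $\sigma$.

The vectors $(1,0)\pm n_1$, $(1,0)\pm n_2$ are distinct and have positive first
coordinates. Hence the two summands of $f$, regarded as maps to ${\mathbb R}^4$,
have no common frequency. If $\tilde f=A\circ f$, the linear part of $A$ must then
send $q_1T_{\alpha_1}$ to the first summand of (7). These have different lengths.
So $\tilde f$ is a mate of $f$.

Both maps have mean value zero with respect to $dx\,dy$. The mean values of $|f|^2$
and $|\tilde f|^2$ are
$$
\frac{|q_1|^2}{\sin^22\alpha_1}+\frac{|q_2|^2}{\sin^22\alpha_2}
\qquad\mbox{and}\qquad
\frac{|q_2|^2}{\sin^22\alpha_1}+\frac{|q_1|^2}{\sin^22\alpha_2}.
$$
If the images are congruent, then $\tilde f=A\circ f\circ S$ by Lemma 1. Comparing
the mean values of the maps gives $A(0)=0$, so the two displayed numbers coincide.
This forces $\sin2\alpha_1=\sin2\alpha_2$.

Finally, suppose that all entries of $q_2^*q_1$ are non-zero. By (6), $g$ contains
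the two linearly independent frequencies $n_2-n_1$ and $n_2+n_1$. A Killing field
of the torus has constant coefficients and annihilates $g$, so it is zero. The
isometry group is compact and discrete, hence finite. \hfill$\square$

\subsection{Flat Lagrangian surfaces in ${\mathbb C}P^2$ and ${\mathbb C}H^2$}

Let $c=\pm1$. Take a real function $\kappa(x)$ and a real number $w\ne0$ such that
$$
k=w^2+c\ne0 .
$$
Choose mutually orthogonal vectors $p,\gamma(0),\gamma'(0)\in{\mathbb C}^3$ with
$$
\langle p,p\rangle=\frac{cw^2}{k},\qquad
\langle\gamma(0),\gamma(0)\rangle=\frac1k,\qquad
\langle\gamma'(0),\gamma'(0)\rangle=1 .
$$
This is possible: for $c=1$ the three numbers are positive, and for $c=-1$ exactly
one of them is negative. Let $\gamma(x)\in p^\perp$ be the solution of
$$
\gamma''=i\kappa\gamma'-k\gamma \eqno{(8)}
$$
with these initial values, and put
$$
\varphi=e^{iwy}\gamma(x)+e^{-icy/w}p,\qquad
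f_w=[\varphi]=[e^{iky/w}\gamma(x)+p]. \eqno{(9)}
$$

\begin{lemma}
The map $f_w$ is a Lagrangian immersion with metric $dx^2+dy^2$ and with
$$
C_{xxx}=\kappa,\quad C_{xxy}=w,\quad C_{xyy}=0,\quad C_{yyy}=w-\frac cw,
$$
$$
\sigma=\kappa\,dx+\Bigl(2w-\frac cw\Bigr)dy .
$$
The form $\sigma$ does not change when $w$ is replaced by $\tilde w=-c/(2w)$.
\end{lemma}
{\it Proof of Lemma 4.} By (8), the functions $P=\langle\gamma,\gamma\rangle$,
$B=\langle\gamma',\gamma\rangle$ and $E=\langle\gamma',\gamma'\rangle$ satisfy
$$
P'=2\,{\rm Re}\,B,\qquad B'=i\kappa B-kP+E,\qquad E'=-2k\,{\rm Re}\,B .
$$
By uniqueness of solutions, $(P,B,E)\equiv(1/k,0,1)$. This gives the relations in
(3) that involve $\varphi_x$, with $g=1$. Using $c^2=1$, we get the remaining ones:
$$
\langle\varphi,\varphi\rangle=\frac{1+cw^2}{k}=c,\qquad
\langle\varphi_y,\varphi\rangle=\frac{iw-iw}{k}=0,\qquad
\langle\varphi_y,\varphi_y\rangle=\frac{w^2+c}{k}=1 .
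$$
Equation (8) gives $C_{xxx}=\kappa$. The other components follow from
$$
\varphi_{xy}=iw\varphi_x,\qquad
\varphi_{yy}=i\Bigl(w-\frac cw\Bigr)\varphi_y-c\varphi .
$$
The last statement is the identity $2\tilde w-c/\tilde w=2w-c/w$. \hfill$\square$

\subsection{Periodic solutions}

To obtain a pair of tori we need (8) to have only periodic solutions for two
different values of $k$.

\begin{lemma}
Let $k,\tilde k$ be distinct non-zero real numbers. There are positive numbers
$a,m,\varepsilon$ such that, for
$$
\kappa=a+2\varepsilon\cos mx,
$$
all solutions of (8) with parameter $k$ and all solutions with parameter $\tilde k$
have a common period.
\end{lemma}
{\it Proof of Lemma 5.} The substitution
$\gamma=\psi\exp\bigl(\frac i2\int_0^x\kappa\bigr)$ turns (8) into the Hill equation
$\psi''+Q\psi=0$ with $Q=k+\kappa^2/4+i\kappa'/2$. Explicitly,
$$
Q=\mu_0^2+\varepsilon\Bigl(\frac{a-m}{2}e^{imx}+\frac{a+m}{2}e^{-imx}\Bigr)
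+\varepsilon^2\cos^2mx,\qquad \mu_0^2=k+\frac{a^2}{4}.
$$
We work near a point $(a,m,\varepsilon)$ with $a,m>0$, $\varepsilon=0$ and
$$
0<a^2+4k<m^2,\qquad 0<a^2+4\tilde k<m^2 .
$$
Thus we may take $0<\mu_0<m/2$.

The monodromy over the period $2\pi/m$ has determinant one. Its trace is real,
because $Q(-x)=\overline{Q(x)}$. For $\varepsilon=0$ the trace equals
$2\cos(2\pi\mu_0/m)$, which lies in $(-2,2)$. So for small $\varepsilon$ the
multipliers are $e^{\pm2\pi i\mu/m}$, where $\mu\in(0,m/2)$ is an analytic function
of $(a,m,\varepsilon)$. A shift of $x$ by half a period changes the sign of
$\varepsilon$. Hence $\mu$ is even in $\varepsilon$, and is an analytic function of
$a$, $m$ and $t=\varepsilon^2$ near $t=0$.

Normalize the Floquet solution so that its periodic factor has mean value one:
$$
\psi=e^{i\mu x}\bigl(1+\varepsilon u_+e^{imx}+\varepsilon u_-e^{-imx}
+O(\varepsilon^2)\bigr).
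$$
The terms of order $\varepsilon$ in the equation give
$$
u_\pm=\frac{a\mp m}{2(m^2\pm2m\mu_0)}.
$$
The mean value of $e^{-i\mu x}(\psi''+Q\psi)$ vanishes, and therefore
$$
\mu^2=\mu_0^2+t\Bigl(\frac12+\frac{a+m}{2}u_++\frac{a-m}{2}u_-\Bigr)+O(t^2)
=\mu_0^2-\frac{2kt}{m^2-a^2-4k}+O(t^2).
$$
Put
$$
h=\frac{\mu^2-a^2/4}{km^2}=\frac1{m^2}\Bigl(1-\frac{2t}{m^2-a^2-4k}+O(t^2)\Bigr),
$$
and define $\tilde\mu$ and $\tilde h$ in the same way from $\tilde k$.

For $t=0$ the functions $a/m$ and $h=m^{-2}$ are local coordinates in the
$(a,m)$-plane, while $\tilde h/h\equiv1$. Moreover,
$$
\frac{\partial}{\partial t}\,\frac{\tilde h}{h}\,\Big|_{t=0}
=\frac{2}{m^2-a^2-4k}-\frac{2}{m^2-a^2-4\tilde k}\ne0 .
$$
So $a/m$, $h$ and $\tilde h/h$ have linearly independent differentials at $t=0$.
They are smooth functions of $a/m$, $\mu/m$ and $\tilde\mu/m$. It follows that
$$
(a,m,t)\mapsto(a/m,\ \mu/m,\ \tilde\mu/m)
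$$
is a local diffeomorphism. The image of the region $t>0$ is open and non-empty, so
it contains a point with rational coordinates.

At such a point the multipliers of (8) are $e^{2\pi i(a/2\pm\mu)/m}$ for the
parameter $k$, and $e^{2\pi i(a/2\pm\tilde\mu)/m}$ for the parameter $\tilde k$. In
each case they are two distinct roots of unity. So both monodromy matrices have
finite order. \hfill$\square$

\medskip
We can now prove the main theorem.

\begin{theorem}
There exist real analytic Lagrangian Bonnet pairs of tori with non-conformal mean
curvature form of each of the following kinds.

{\bf 1)} A Hamiltonian-minimal pair in ${\mathbb C}^2$ with non-congruent images,
whose metric has a finite isometry group.

{\bf 2)} A pair in ${\mathbb C}P^2$ and a pair in ${\mathbb C}H^2$ with
non-congruent images.

{\bf 3)} A pair of embeddings in ${\mathbb C}P^2$.
\end{theorem}
{\it Proof of Theorem 2.} {\bf 1)} In (4) take $N=2$ and
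$$
n_1=(0,1),\quad n_2=(3/5,4/5),\quad q_1=2,\quad q_2=R(\pi/4).
$$
Then $|\Psi|\ge|q_1|-|q_2|=1$, so $f$ is an immersion. It has period $10\pi$ in $x$
and in $y$. All the conditions of Theorem 1 are satisfied.

{\bf 2)} Take $w=2$ and $\tilde w=-c/4$. Then $k=4+c$ and $\tilde k=1/16+c$ are
distinct and non-zero. Let $\kappa$ be given by Lemma 5. The immersions $f_w$ and
$f_{\tilde w}$ have a common period in $x$. By (9) they also have period $8\pi$ in
$y$, because $4k/w$ and $4\tilde k/\tilde w$ are integers. By Lemma 4 they induce
the same metric and the same form $\sigma$. This form is not conformal, since
$\kappa$ is not constant.

Suppose that the images are congruent. By Lemma 1 the cubic forms satisfy
$\tilde C=\pm S^*C$ for a Euclidean isometry $S$. The covariant derivative of either
cubic form is $\kappa'(x)\,dx^4$, which is not identically zero. Hence
$S^*dx=\pm dx$, and so $S^*dy=\pm dy$. Comparing the components $C_{xxy}$, we get
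$|\tilde w|=|w|$, a contradiction.

{\bf 3)} Take $c=1$ and $w=1/\sqrt2$, so that $k=3/2$ and $\sigma=\kappa\,dx$.
Consider the Hopf fibration of the sphere of radius $1/\sqrt k$ in
$p^\perp\cong{\mathbb C}^2$. In its base $S^2$ choose a simple closed analytic curve
$\Gamma$ that bounds half of the area and is not a circle. Let $L$ be its length,
and let $\gamma$ be a horizontal lift of $\Gamma$, parametrized by arc length.

The vectors $\gamma,\gamma'$ form a Hermitian-orthogonal basis of $p^\perp$.
Expanding $\gamma''$ in this basis gives (8), where $\kappa$ is the geodesic
curvature of $\Gamma$. It is not constant, so $\sigma$ is not conformal. The
holonomy angle of the Hopf fibration along a simple closed curve is, up to sign,
$2\pi$ times the fraction of the area that the curve bounds \cite{P}. Thus
$\gamma(x+L)=-\gamma(x)$.

Put $\nu=k/w$. Since $\Gamma$ is simple, (9) shows that $f_w$ takes the same value
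at two points if and only if they differ by an element of the lattice
$$
\Lambda={\mathbb Z}\,(0,2\pi/\nu)+{\mathbb Z}\,(L,\pi/\nu).
$$
So $f=f_w$ is an embedding of ${\mathbb R}^2/\Lambda$.

The reflection $y\mapsto-y$ preserves $\Lambda$, the metric and $\sigma$. Hence
$\tilde f(x,y)=f(x,-y)$ is an embedding of the same torus with the same metric and
the same $\sigma$ (compare the helicoidal pairs in \cite{S}). Its cubic form has
$\tilde C_{xxx}=\kappa$ and $\tilde C_{xxy}=-w$. Therefore $\tilde C\ne\pm C$, and
$\tilde f$ is not congruent to $f$. \hfill$\square$

\section{Examples}

\subsection{A Hamiltonian-minimal pair in ${\mathbb C}^2$}

In part 1) of the proof put $x=5s$, $y=5t$ and multiply both maps by $i\sqrt2$. The
pair becomes
$$
f=2U+V,\qquad \tilde f=U+2V,
$$
where
$$
U=\begin{pmatrix}e^{5i(s+t)}\\-e^{5i(s-t)}\end{pmatrix},\qquad
V=\frac{\sqrt5}{4}\begin{pmatrix}e^{i(8s+4t)}-2e^{i(2s-4t)}\\
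-e^{i(8s+4t)}-2e^{i(2s-4t)}\end{pmatrix}.
$$
Both maps are Lagrangian immersions of ${\mathbb R}^2/2\pi{\mathbb Z}^2$. Both have
$\sigma=10\,ds$ and induce the metric
$$
\bigl(250+60\sqrt5\cos(3s-t)+20\sqrt5\cos(3s+9t)\bigr)(ds^2+dt^2).
$$
The mean values of $|f|^2$ and $|\tilde f|^2$ with respect to $ds\,dt$ are $89/8$
and $29/2$, so the images are not congruent.

\subsection{Embedded pairs near the Clifford torus}

For $0<\varepsilon<1$ consider the curve $z=\varepsilon\sin2\vartheta$ on the unit
sphere, where $z$ is the height and $\vartheta$ is the longitude. It is simple and
analytic, and it is not a circle. It bounds half of the area, because the area form
is $dz\wedge d\vartheta$. After rescaling, it can serve as $\Gamma$ in part 3) of
the proof.

For $\varepsilon=0$ the curve is the equator, and (9) parametrizes the Clifford
torus $|z_1|=|z_2|=|z_3|$ in suitable unitary coordinates. So there are embedded
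Lagrangian tori in ${\mathbb C}P^2$, arbitrarily $C^\infty$-close to the Clifford
torus, that have a non-conformal mean curvature form and admit a mate.

\end{document}
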